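# The essential minimum beyond the big cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballaÿ proved that the essential minimum of a semipositive adelic divisor with big underlying divisor equals both its asymptotic maximal slope and its pseudo-effective threshold. Qu and Yin removed semipositivity, and Yuan conjectured that the second equality needs no bigness either. Over number fields, we extend the theorem from big to abundant divisors and prove Yuan's conjecture in dimension at most two. We also show that the conjecture is false in general: for $\mathbb R$-divisors in dimension three, and for line bundles in dimension six.

## 1. Introduction

Let $X$ be a normal, geometrically integral projective variety over a number field $K$. Let $\bar D$ be an adelic $\mathbb R$-Cartier divisor on $X$ with continuous Green functions, as in [B, Mo]. Write $\bar D(t)$ for $\bar D$ with its archimedean norms multiplied by $e^t$, so that $h_{\bar D(t)}=h_{\bar D}-t$. A section is *small* if all its supremum norms are at most $1$. Put
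$$
\begin{aligned}
\hat\mu(\bar D)&=\sup\{t:\ n\bar D(t)\text{ has a nonzero small section for some integer }n\ge1\},\\
\zeta(\bar D)&=\sup_{Z\subsetneq X\text{ closed}}\ \inf_{x\in (X\setminus Z)(\bar K)}h_{\bar D}(x),\\
\tau(\bar D)&=\sup\{t:\ \bar D(t)\text{ is pseudo-effective}\}.
\end{aligned}
$$
Thus $\hat\mu$ is the asymptotic maximal slope and $\zeta$ is the essential minimum.

**Previous results.** Ballaÿ [B, Theorems 1.1 and 1.2] proved, over any global field, that $\hat\mu=\zeta=\tau$ if $D$ is big and $\bar D$ is semipositive. The first equality was conjectured by Chen. The second gives
$$\bar D\text{ is pseudo-effective}\iff \zeta(\bar D)\ge0. \tag{$*$}$$
Qu and Yin [QY] proved the implication $\Leftarrow$ for all adelic line bundles over number fields. Hence $\hat\mu=\zeta=\tau$ whenever $D$ is big; see also [Sz, Theorem D]. Toric divisors with toric metrics had been treated in [BPS].

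Yuan conjectured that $(*)$ holds for every adelic line bundle on a projective variety over $\mathbb Q$ [QY, Conjecture 1.3]. To my knowledge, the implication $\Rightarrow$ has remained open without bigness.

**New results.** Call $D$ *abundant* if, on a resolution of $X_{\bar K}$, it is $\mathbb R$-linearly equivalent to an effective divisor whose reduced support $\Sigma$ satisfies
$$h^0(m\Sigma+A)=O(m^{\kappa(\Sigma)})\quad\text{for every divisor }A.$$
This is the usual condition that the Iitaka and numerical dimensions agree. It persists on higher birational models. Big divisors and semiample divisors are abundant. So is every pseudo-effective divisor on a Mori dream space, for example on a smooth toric or Fano variety.

**Theorem A.** *Let $\bar D$ be an adelic $\mathbb R$-Cartier divisor on $X$, with no positivity assumption on its metrics.*

1. *If $D$ is abundant, then $\zeta(\bar D)=\tau(\bar D)$ and $(*)$ holds.*
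2. *If $D$ is an abundant $\mathbb Q$-divisor, then $\hat\mu(\bar D)=\zeta(\bar D)=\tau(\bar D)$.*
3. *If $\dim X\le2$, then $\zeta(\bar D)=\tau(\bar D)$ and $(*)$ holds, with no hypothesis on $D$.*

**Theorem B.** *There exist*

1. *a smooth rational projective threefold over $\mathbb Q$ with a pseudo-effective adelic $\mathbb R$-divisor of essential minimum $-\infty$;*
2. *a smooth projective sixfold over $\mathbb Q$ with a pseudo-effective adelic line bundle of essential minimum $-\infty$.*

*Thus the dimension bound in Theorem A(3) is sharp, and Yuan's conjecture is false.*

**Theorem C.** *Over the function field of a genus two curve over $\bar{\mathbb Q}$, there is a semipositive, pseudo-effective adelic line bundle of essential minimum $-\infty$. Thus bigness cannot simply be deleted from [B, Theorem 1.1].*

I do not decide $(*)$ for line bundles in dimensions three to five, or for all semipositive divisors over number fields.

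The Qu–Yin theorem is an input to our proofs. Theorem B builds on Lesieutre's idea [Le] that an eigenvector of a Cremona transformation can be negative on a Zariski dense set of curves. His examples are $\mathbb R$-divisors over an uncountable field. We need an example over $\mathbb Q$, height bounds for its sections, and a passage to line bundles. The last step adapts Cutkosky's use of abelian surfaces and projective bundles [Cu].

## 2. Preliminaries

We write line bundles additively and identify linearly equivalent adelic divisors. Put $w_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. For a nonzero section $s$, set
$$h(s)=\sum_v w_v\log\|s\|_{v,\sup},$$
computed over any field of definition. Given adelic line bundles $\bar L_1,\dots,\bar L_r$ and $a\in\mathbb R^r$, write $\bar L(a)=\sum a_i\bar L_i$ and $|a|=\sum|a_i|$. Every adelic $\mathbb R$-divisor has this form.

**Lemma 2.1.**

(a) *$\bar D$ is pseudo-effective if and only if one can write $\bar D=\bar L(a)$ and find $k_j\in\mathbb Z^r$, integers $n_j\geq1$, and nonzero small sections $s_j$ of $\bar L(k_j)$, with $k_j/n_j\to a$.*

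(b) *If $\zeta(\bar D)\ge0$, then $\bar D$ is pseudo-effective. In general $\hat\mu\le\zeta\le\tau$.*

*Proof.* Bigness is open in finite-dimensional spaces of adelic divisors, by continuity of the volume [Mo, Theorem 5.2.1]. Hence pseudo-effectivity is closed in such spaces, which gives "if" in (a). For "only if", take $\bar L_1$ big and approximate the big divisors $\bar D+\varepsilon\bar L_1$ by rational combinations of the $\bar L_i$.

For (b), write $\bar D=\bar L(a)$ with every $\bar L_i$ having a nonzero small section. Increasing the $a_i$ to nearby rational numbers preserves $\zeta\ge0$. Apply [QY] and pass to the limit. Finally, $\hat\mu\le\zeta$ because heights are nonnegative outside the zeros of a small section. ∎

By (a), pseudo-effectivity is preserved by surjective pullback and by finite extension of $K$. The invariants $\zeta$ and $\hat\mu$ are unchanged by finite extension of $K$ and by generically finite surjective pullback; for $\hat\mu$, take norms of small sections.

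In proving Theorem A we may therefore enlarge $K$ and replace $X$ by any smooth birational model. For parts (1) and (3), it suffices to show that pseudo-effectivity implies $\zeta\ge0$.

## 3. A Cauchy estimate along fibres

Let $f:X\to Y$ be a surjective morphism of smooth projective varieties with connected fibres $F_y$. Call a dense affine open set $U\subset Y$ *good* if $f$ is smooth over $U$ and there is an étale map $u:U\to\mathbb A^e$.

Fix a closed embedding $U\subset\mathbb A^N$, and put
$$|y|_v=\max(1,|y_1|_v,\dots,|y_N|_v),\qquad h_U(y)=1+\sum_v w_v\log|y|_v .$$
Then $h_U=O(h_A)$ for any ample height $h_A\ge1$ on $Y$. Fix also $X\subset\mathbb P^M$, with chordal distances $d_v$, and adelic line bundles $\bar L_1,\dots,\bar L_r$ on $X$.

The next lemma is a relative form of the usual Cauchy estimate of Diophantine approximation. Its cost involves only the height of the point in the base.

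**Lemma 3.1.** *Fix a good $U$, numbers $\eta,\varepsilon>0$, and a finite set $S$ of places. There are constants $C$, $C_v\ge1$ and $\eta_v\ge0$, with $C_v=1$ and $\eta_v=0$ for almost all $v$ and with $\sum w_v\eta_v\le\eta$, having the following property.*

*Let $y\in U(\bar K)$, let $s\neq0$ be a section of $L(k)$, and put $m=\operatorname{ord}_{F_y}s$. There is a nonzero section $s'$ of $L(k)|_{F_y}$ such that, for all $K$-embeddings $\bar K\to\mathbb C_v$ and all $x\in F_y(\mathbb C_v)$,*
$$\|s'(x)\|_v\le (C_v|y|_v^C)^m\,e^{\eta_v|k|}\,\sup_{x'}\|s(x')\|_v. \tag{1}$$
*For $v\in S$, the supremum may be restricted to $d_v(x,x')<\varepsilon$. In particular, with $C'$ independent of $y,k,s$,*
$$h(s')\le h(s)+C'm\,h_U(y)+\eta|k|. \tag{2}$$

*Proof.* Call a quantity *controlled* if it is at most $C_v|y|_v^C$, with constants independent of $x,y,k,s$ and with $C_v=1$ for almost all $v$.

*Charts.* Cover $f^{-1}(U)$ by finitely many affine open sets $V$ on which each $L_i$ has a frame $e_i$ and
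$$\mathcal O(V)=K[u,z,t_1,\dots,t_l]/(P_1,\dots,P_l),\qquad \det(\partial P/\partial t)\in\mathcal O(V)^\times .$$
Every $x\in F_y(\mathbb C_v)$ has controlled coordinates in some $V$. Indeed, $f^{-1}(U)$ is closed in $\mathbb P^M\times\mathbb A^N$, and $x$ has coordinates at most $|y|_v$ in one of its standard affine charts. Cover that chart by principal open sets $\{q_\alpha\ne0\}$, each contained in some $V$. A relation $\sum b_\alpha q_\alpha=1$ shows that some $1/q_\alpha(x)$ is controlled.

*A polydisc.* In this chart substitute $u=u(y)+\xi$, $z=z(x)$, $t=t(x)+\theta$. After inverting the Jacobian at $x$, the equations read $\theta=G(\xi,\theta)$. Here $G$ is a polynomial map of bounded degree with controlled coefficients, $G(0,0)=0$, and $\partial_\theta G(0,0)=0$. The contraction principle gives an analytic solution with $|\theta|\le R|\xi|$ for $|\xi|<1/R$, where $R$ is controlled. We obtain an analytic map $\sigma$ from this polydisc to $V$, with
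$$\sigma(0)=x,\qquad u(f(\sigma(\xi)))=u(y)+\xi .$$

*The metrics.* Writing $L_i$ as a difference of very ample bundles gives it a Weil metric $\|\cdot\|'$. For this metric, $\|e_i\|'_v$ is a quotient of two expressions $\max_a|\psi_a|_v$, where the $\psi_a$ generate the unit ideal of $\mathcal O(V)$. Each such maximum has controlled inverse at $x$, and changes along $\sigma$ by at most a controlled multiple of $|\xi|$.

Choose a finite set $S_0\supset S$, containing the archimedean places, outside which $\|\cdot\|=\|\cdot\|'$. Choose $\eta_v>0$ on $S_0$ and $\eta_v=0$ elsewhere, with $\sum w_v\eta_v\le\eta$. For $v\in S_0$, the function $\log(\|\cdot\|_v/\|\cdot\|'_v)$ is uniformly continuous for $d_v$. At finite places this holds because it is a uniform limit of model functions.

We can therefore enlarge $R$, keeping it controlled, so that on the polydisc
$$\big|\log\|e_i(\sigma(\xi))\|_v-\log\|e_i(x)\|_v\big|\le\eta_v,$$
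and $d_v(\sigma(\xi),x)<\varepsilon$ if $v\in S$. Outside $S_0$ this uses the ultrametric inequality.

*The section.* Modulo $I_{F_y}^{m+1}$ we have $s=\sum_{|\alpha|=m}s_\alpha\,(u\circ f-u(y))^\alpha$, with $s_\alpha\in H^0(F_y,L(k))$ not all zero. Let $s'$ be a nonzero $s_\alpha$. In the frame $\prod e_i^{k_i}$, the value $s'(x)$ is the coefficient of $\xi^\alpha$ in $s\circ\sigma$. Cauchy's inequality gives (1), and summing over places gives (2). ∎

Let $F$ be smooth and projective over $\bar K$. Call $x\in F(\bar K)$ *rigid* for a numerical class $\alpha$ if $\operatorname{mult}_x\Delta_j\to0$ whenever $\Delta_j$ are effective $\mathbb Q$-divisors whose classes tend to $\alpha$. If $F$ is a point, that point is rigid.

**Proposition 3.2.** *Let $\bar D$ be pseudo-effective. With $s_j,n_j$ as in Lemma 2.1, put*
$$\Delta_j=\operatorname{div}(s_j)/n_j,\qquad \nu(y)=\liminf_j\operatorname{ord}_{F_y}\Delta_j .$$
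*For each $\eta>0$ there is $C_\eta$ such that*
$$h_{\bar D}(x)\ge-\eta-C_\eta\,\nu(y)\,h_U(y)$$
*whenever $y\in U(\bar K)$ and $x\in F_y(\bar K)$ is rigid for $D|_{F_y}$.*

*Proof.* Apply (2) to $s_j$ to obtain $s_j'$ on $F_y$. Apply it again to $s'_j$, for the identity map of $F_y$ and a good neighbourhood of $x$. The result is a nonzero vector $s_j''$ in the fibre of $L(k_j)$ at $x$. Since $h(s_j)\le0$,
$$-h_{\bar L(k_j)}(x)=h(s_j'')\le C'\operatorname{ord}_{F_y}(s_j)\,h_U(y)+C(x)\operatorname{ord}_x(s'_j)+2\eta|k_j| .$$
Rigidity gives $\operatorname{ord}_x(s_j')=o(n_j)$. Divide by $n_j$, take the lower limit, and rescale $\eta$. ∎

## 4. Proof of Theorem A(1)

Let $D\sim_{\mathbb R}D_0\ge0$ be abundant, and let $\Sigma$ be the reduced support of $D_0$. After blowing up, the Iitaka fibration of $\Sigma$ is a morphism $f:X\to Y$ as in §3, with $e=\dim Y=\kappa(\Sigma)$. There are an ample divisor $B_0$ on $Y$ and an integer $b\ge1$ such that $b\Sigma-f^*B_0$ is linearly equivalent to an effective divisor.

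For every divisor $A$, the rank of $f_*\mathcal O(m\Sigma+A)$ is bounded in $m$. To see this, let $k\to\infty$ in
$$h^0\big(Y,f_*\mathcal O(m\Sigma+A)\otimes\mathcal O(kB_0)\big)\le h^0\big(X,(m+bk)\Sigma+A\big)\le C(m+bk)^e .$$

**Lemma 4.1.** *There is a good $U$ with the following property. Let $F=F_y$ with $y\in U(\bar K)$, and let $E\ge0$ be an $\mathbb R$-divisor supported on $\Sigma_F=\Sigma|_F$. If $\Delta_j\ge0$ are divisors on $F$ whose classes tend to that of $E$, then*
$$\Delta_j\ge E-\varepsilon_j\Sigma_F\quad\text{with }\varepsilon_j\to0 .$$
*In particular, every point of $F\setminus\Sigma_F$ is rigid for $E$.*

*Proof.* Let $H$ be very ample, $r=\dim F$, and $A=K_X+(r+1)H$. Choose $m\geq1$ such that the ranks above agree for $m-1$ and $m$. By semicontinuity we can choose $U$ so that, for all $y\in U$, the divisor $\Sigma_F$ is reduced and every section of $(m\Sigma+A)|_F$ vanishes on it.

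We claim that if $\Delta\ge0$ and $\Sigma_F+\varepsilon H-\Delta$ is nef, with $\varepsilon\geq 0$, then $\Delta\ge(1-m\varepsilon)\Sigma_F$. We may assume $\Sigma_F\ne0$. Let $c$ be maximal with $\Delta\ge c\Sigma_F$, and suppose $1-c>m\varepsilon$. Put $\Delta'=m(\Delta-c\Sigma_F)/(1-c)$. Then
$$m\Sigma_F+H-\Delta'=\frac m{1-c}(\Sigma_F+\varepsilon H-\Delta)+\Big(1-\frac{m\varepsilon}{1-c}\Big)H$$
is ample. By Nadel vanishing and Castelnuovo–Mumford regularity [La, §9.4], the sheaf $\mathcal O_F(m\Sigma+A)\otimes\mathcal J(\Delta')$ is globally generated. Some component of $\Sigma_F$ is not in the support of $\Delta'$, so some section does not vanish on that component. This contradiction proves the claim.

Rescale so that $E\le\Sigma_F$, and apply the claim to $\Delta_j+\Sigma_F-E$. This gives the first assertion. The effective divisors $\Delta_j-E+\varepsilon_j\Sigma_F$ have degrees tending to zero, so their multiplicities tend to zero as well. ∎

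Now assume that $\bar D$ is pseudo-effective, and use the notation of Proposition 3.2. For some $c>0$, the divisor $D-cf^*B_0$ is $\mathbb R$-linearly equivalent to an effective divisor. Hence $h_{\bar D}\ge c\,h_{B_0}\circ f-O(1)$ outside a proper closed set $Z$. Enlarge $Z$ to contain $\Sigma$ and $f^{-1}(Y\setminus U)$. There is then a constant $C_0$ such that
$$x\notin Z,\quad h_{\bar D}(x)\le0\quad\Longrightarrow\quad h_U(f(x))\le C_0 .$$

Embed $\bar K$ in $\mathbb C$. After passing to a subsequence, the currents $[\Delta_j]$ converge to a closed positive current $T$. By upper semicontinuity of Lelong numbers, $\nu(f(x))$ is at most the Lelong number of $T$ at $x$. By Siu's theorem [De, Ch. III], for each $\delta>0$ the points where that Lelong number is at least $\delta$ form a proper algebraic subset $Z_\delta$.

Lemma 4.1 and Proposition 3.2 now give
$$h_{\bar D}(x)\ge-\eta-C_\eta C_0\delta\qquad\text{for }x\notin Z\cup Z_\delta .$$
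Let $\delta\to0$ and then $\eta\to0$. We obtain $\zeta(\bar D)\ge0$. ∎

## 5. Proof of Theorem A(2)

We must prove $\zeta\le\hat\mu$. A $\mathbb Q$-divisor that is $\mathbb R$-linearly equivalent to $D_0\geq0$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor with the same support. After taking a multiple, we may thus assume that $D$ is an effective Cartier divisor with support $\Sigma$. Let $s_D$ be its canonical section, and keep $f$ and $U$ from §4.

### Step 1: the fibres

We show that for $F=F_y$ with $y\in U(\bar K)$,
$$\zeta(\bar D|_F)\le-h(s_D|_F). \tag{3}$$
This is clear if $F$ is a point. Otherwise, work on $F$ over a field of definition. Rescaling finitely many metrics changes both sides equally, so assume $\|s_D\|_{v,\sup}=1$ on $F$ for every $v$. Suppose that $\zeta(\bar D|_F)>t>0$.

Fix a big adelic line bundle $\bar L$ on $F$. By Lemma 2.1(b), $j\bar D(t)+\bar L$ is big for every $j\ge1$. So there are nonzero small sections $s_j$ of $n_j\bar D(t)+k_j\bar L$ with $n_j=jk_j$. By Lemma 4.1,
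$$s_j=s_D^{\,n_j-l_j}\sigma_j,\qquad \sigma_j\in H^0(F,l_jD+k_jL),\qquad 0\le l_j=o(n_j).$$

Choose a finite set $S$ of places, containing the archimedean ones, outside which the metrics come from a smooth model with geometrically integral fibres. Outside $S$ the supremum norms are multiplicative, so $\|\sigma_j\|_{v,\sup}\le1$.

For $v\in S$ and $\delta>0$, let $\Omega_v=\{\|s_D\|_v>e^{-\delta}\}$. On this set, $\|\sigma_j\|_v\le e^{\delta n_j}\|s_j\|_{v,\sup}$.

We use Moret-Bailly's theorem [MB, Théorème 1.3]: given nonempty Galois-stable open subsets of $F(\bar K_v)$ at finitely many places, some algebraic point has all its conjugates in these sets. Choose such a point $x$ for the $\Omega_v$.

Apply (1) to $\sigma_j$ at $x$, for the identity map of $F$. Take $\varepsilon$ so small that the balls about the conjugates of $x$ lie in the $\Omega_v$. Since $\operatorname{ord}_x\sigma_j=O(l_j+k_j)$, summing over places gives
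$$-l_jh_{\bar D}(x)-k_jh_{\bar L}(x)\le\Big(-t+\delta\sum_{v\in S}w_v\Big)n_j+O(l_j+k_j).$$
For small $\delta$, this is impossible as $j\to\infty$. This proves (3).

### Step 2: descent to a big divisor

By weak semistable reduction [AK, Theorem 0.3], there are a smooth projective alteration $Y_1\to Y$ and a projective modification $X_1$ of the main component of $X\times_YY_1$ such that $f_1:X_1\to Y_1$ is flat with reduced fibres. Pull $\bar D$ back to $X_1$.

Choose a relatively very ample $A$ such that $f_{1*}\mathcal O(A)$ and $f_{1*}\mathcal O(A+D)$ are locally free and commute with base change. Multiplication by $s_D$ is a map between these bundles, and its matrix entries generate a nonzero ideal of $\mathcal O_{Y_1}$.

Replace $Y_1$ by a resolution of the blowup of this ideal, and $X_1$ by its base change. The ideal becomes $\mathcal O(-B)$. Then
$$s_D=s_E\cdot f_1^*s_B,$$
where the section $s_E$ of $D-f_1^*B$ is nonzero on every fibre. Since fibres are reduced, its zero set contains no fibre.

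The divisor $B$ is big. Indeed, $H^0(X,nD)\subset K(Y)$, since $f$ is the Iitaka fibration. If $\psi\in H^0(X,nD)$, then $f_1^*(\operatorname{div}\psi+nB)$ is effective where $s_E\ne0$. That open set is faithfully flat over $Y_1$, so $\psi\in H^0(Y_1,nB)$. Hence $\kappa(B)=\dim Y_1$.

Give $B$ any adelic metric, and put
$$\phi_v(y)=\max_{x\in f_1^{-1}(y)}\|s_E(x)\|_v>0\qquad(y\in Y_{1,v}^{\rm an}).$$
This function is continuous because $f_1^{\rm an}$ is proper and open. Openness follows from flatness; see [Du, §9.2] for finite places. Moreover $\phi_v=1$ for almost all $v$, by spreading out the flat surjection $\{s_E\ne0\}\to Y_1$.

Multiplying the metric of $B$ by $\phi_v$ gives an adelic divisor $\bar B$ with
$$\|s_B(y)\|_v=\max_{x\in f_1^{-1}(y)}\|s_D(x)\|_v .$$
The section $s_E$ is now small, so $\hat\mu(\bar B)\le\hat\mu(\bar D)$. For a general algebraic point $y_1$ above $y\in U$, we have $h_{\bar B}(y_1)=-h(s_D|_{F_y})$. A proper closed subset of $X$ does not contain the general fibre, so (3) implies $\zeta(\bar D)\le\zeta(\bar B)$.

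Finally, $\zeta(\bar B)=\hat\mu(\bar B)$ by the big case [B, QY], or by Minkowski's theorem if $Y_1$ is a point. Thus
$$\zeta(\bar D)\le\zeta(\bar B)=\hat\mu(\bar B)\le\hat\mu(\bar D).\qquad∎$$

## 6. Proof of Theorem A(3)

Let $\bar D$ be pseudo-effective. Then $D$ is pseudo-effective, and we may assume it is not big. Proposition 3.2, with $Y$ a point, gives $h_{\bar D}(x)\ge0$ at every point rigid for $D$. On a curve, $\deg D=0$ and every point is rigid. It remains to treat a smooth surface whose nonrigid points are Zariski dense.

**There is a fibration on whose fibres $D$ has degree zero.** Choose a nonzero nef class $P$ with $P\cdot D=0$. Let $x$ be nonrigid, and let $\pi$ be its blowup, with exceptional curve $E_x$. For some $\nu>0$, the class $\pi^*D-\nu E_x$ is pseudo-effective. Let $P'+N'$ be its Zariski decomposition.

We have $\pi^*P\cdot P'=\pi^*P\cdot N'=0$. By the Hodge index theorem, $P'$ is a multiple of $\pi^*P$, so $N'\cdot E_x=\nu>0$. Thus a component of $N'$ other than $E_x$ meets $E_x$. Its image is a curve through $x$ orthogonal to $P$.

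There are therefore infinitely many irreducible curves in $P^\perp$. Only finitely many have negative square, since these give nonzero vectors with pairwise nonnegative products in the negative definite quotient of $P^\perp$. The others have square zero and are proportional to $P$, so they are pairwise disjoint.

Three pairwise disjoint, numerically proportional, connected effective divisors are rational multiples of fibres of a morphism onto a curve with connected fibres [To, Theorem 2.1]. We obtain $f:X\to Y$ with $D\cdot F_y=0$. Every point of a smooth fibre is then rigid for $D|_{F_y}$.

**The error in Proposition 3.2 tends to zero.** Fix a good $U$. Choose nef adelic line bundles $\bar H$ on $X$ and $\bar A$ on $Y$, with $H,A$ ample and $h_{\bar A}\ge1$. Consider heights of curves with respect to the pair $(\bar H,f^*\bar A)$. These heights are nonnegative, and $F_y$ has height $(H\cdot F_y)h_{\bar A}(y)$.

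The height of $\operatorname{div}s_j$ is $O(n_j)$. Indeed, replacing the metrics of the $L_i$ by integrable ones changes $h(s_j)$ by $O(n_j)$. The induction formula for heights [CT] then bounds this height by
$$\bar H\cdot f^*\bar A\cdot\bar L(k_j)+(H\cdot f^*A)\,h(s_j)\le O(n_j).$$
It follows that $\sum_{y\in U(\bar K)}\nu(y)h_U(y)<\infty$.

For each $\delta>0$, Proposition 3.2 therefore gives $h_{\bar D}\ge-\eta-C_\eta\delta$ outside finitely many fibres. Hence $\zeta(\bar D)\ge0$. ∎

## 7. Proof of Theorem B(1)

If $D\cdot C<0$, then $h_{\bar D}$ is unbounded below on every cofinite subset of $C(\bar K)$. Consequently,
$$\text{if the curves with }D\cdot C<0\text{ have Zariski dense union, then }\zeta(\bar D)=-\infty. \tag{4}$$

### 7.1. A transformation of surfaces

Put $\Pi(y)=\prod_{i=-2}^2(y-i)$ and $J=\{-4,\dots,4\}$. Over a field of characteristic zero, let $S(\alpha,\beta)$ be the blowup of $\mathbb P^1_x\times\mathbb P^1_y$ at the ten points
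$$(i+\alpha,i+\beta),\quad(i-\alpha,i-\beta),\qquad -2\le i\le2,$$
assumed distinct. Let $E$ be the sum of the exceptional curves. Write $[p,q;c]=pH_x+qH_y-cE$, so that
$$[p,q;c]\cdot[p',q';c']=pq'+qp'-10cc'.$$

The following transformation is a ten-point variant of the difference Painlevé equation of type $E_7^{(1)}$; compare [Sa].

**Lemma 7.1.** *Let $\gamma=-3\beta-\alpha$. Assume $\beta\ne\alpha,\gamma$ and $2\beta\notin J$. There is an isomorphism $S(\alpha,\beta)\to S(\beta,\gamma)$ whose pullback is*
$$\Phi[p,q;c]=[q,\ p+5q-10c;\ q-c].$$

*Proof.* Put $z=\beta-\alpha$, $z'=\beta-\gamma$ and $\Pi_\pm=\Pi(y\pm\beta)$. Consider
$$R=(x-y+z)(x'-y+z')\Pi_+-(x-y-z)(x'-y-z')\Pi_-=R_1x'+R_0 .$$
Since $z+z'=5\beta$, the terms in $y^7$ and $y^6$ cancel. Thus $R_0,R_1$ are sections of $\mathcal O(1,5)$. By substitution, they vanish at the ten points defining $S(\alpha,\beta)$.

As a bilinear form in $(x,1)$ and $(x',1)$, the polynomial $R$ has determinant $-4zz'\Pi_+\Pi_-$. This has degree ten and simple roots. So the form has rank one at ten values of $y$ and rank two elsewhere, including at infinity. Hence $R_0,R_1$ have exactly ten common zeros. These are transversal, since $\mathcal O(1,5)^2=10$.

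The surface $\{R=0\}\subset(\mathbb P^1)^3$ is therefore $S(\alpha,\beta)$. By symmetry, projection to $(y,x')$ identifies it with $S(\beta,\gamma)$. The pencil $x'$ has class $H_x+5H_y-E$. Each of the ten special fibres of $y$ is the sum of an old and a new exceptional curve, so the new exceptional curves sum to $10H_y-E$. The formula follows. ∎

Set
$$\lambda=\frac{3+\sqrt5}2,\qquad a=\frac{5-\sqrt5}2,\qquad \delta=[a,5-a;1].$$
The isometry $\Phi$ fixes $[2,2;1]$. On the plane $p+q=5c$ it acts by $(p,q)\mapsto(q,3q-p)$. Its other eigenvectors are therefore $\delta$ and $\delta'=[5-a,a;1]$, with eigenvalues $\lambda$ and $\lambda^{-1}$. Since $[1,0;0]\cdot\delta'=a$ and $\delta\cdot\delta'=5$,
$$[p_n,q_n;c_n]:=\Phi^n[1,0;0]=\frac a5\lambda^n\delta+O(1). \tag{5}$$

Define $u_k\in\mathbb Z[t]$ by
$$u_0=3,\qquad u_1=t,\qquad u_{k+2}=-3u_{k+1}-u_k .$$
Let $X_3$ be the blowup of $\mathbb P^1_x\times\mathbb P^1_y\times\mathbb P^1_t$ along the ten smooth curves
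$$\Gamma_i^\pm=\{x=i\pm3,\ y=i\pm t\},\qquad -2\le i\le2 .$$
They are disjoint because their $x$-coordinates are distinct. Thus $X_3$ is smooth, and its fibre over a finite $t$ is $S(u_0,u_1)$. We again write $E$ for the total exceptional divisor.

### 7.2. Negative curves

Suppose $\alpha=-4\beta$ and $2\beta\notin J$. Consider the curve
$$(x-y)(\Pi_+-\Pi_-)+5\beta(\Pi_++\Pi_-)=0 .$$
The terms in $y^5$ cancel, so it has bidegree $(1,4)$. It contains the ten points. Since $\Pi_+,\Pi_-$ are coprime and $\Pi_+-\Pi_-$ has degree four, it is the graph of a rational function of $y$ of degree four. Its strict transform is a smooth rational curve of class $[1,4;1]$.

Define $\ell_0=1$, $\ell_1=4$ and $\ell_{j+1}=3\ell_j-\ell_{j-1}$. The ratios $\ell_j/\ell_{j-1}=4,\frac{11}4,\dots$ decrease strictly to $\lambda$. For $n\ge2$, specialize $t$ to $t_n=-3\ell_{n-1}/\ell_n$. Then
$$u_k=(-1)^k\,3\ell_{n-k}/\ell_n\qquad(0\le k\le n).$$
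Consecutive terms have opposite signs. Also $2<|2u_1|<3$, and $0<|2u_k|<6/\lambda^2<1$ for $2\le k\le n$. Lemma 7.1 therefore identifies $S(3,t_n)$ with $S(u_{n-1},u_n)$, and $u_{n-1}=-4u_n$.

So the fibre over $t_n$ contains a curve $C_n\cong\mathbb P^1$ of class
$$\Phi^{n-1}[1,4;1]=\big[\ell_{n-1},\ell_n;(\ell_{n-1}+\ell_n)/5\big].$$
It satisfies
$$\delta\cdot C_n=\lambda^{1-n}(3a-5)<0 . \tag{6}$$

The $C_n$ lie in distinct fibres and have unbounded degree. A proper closed subset of $X_3$ contains only finitely many fibres, and the curves it contains in the other fibres have bounded degree. Hence $\bigcup C_n$ is Zariski dense.

### 7.3. Polynomials of controlled height

Write $\|G\|_1$ for the sum of the absolute values of the coefficients of $G$.

**Lemma 7.2.** *There are nonzero $G_n\in\mathbb Z[x,y,t]$, of bidegree at most $(p_n,q_n)$ in $(x,y)$ and of multiplicity at least $c_n$ along each $\Gamma_i^\pm$, with*
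$$\deg_tG_n=O(\lambda^n),\qquad\log\|G_n\|_1=O(\lambda^n).$$

*Proof.* For $k\ge1$, the $u_k$ have degree one and leading coefficients of alternating sign. So over $\mathbb Q(t)$, Lemma 7.1 applies to all the surfaces $S_k=S(u_k,u_{k+1})$. In particular the classes (5) are nef, and their entries are nonnegative.

Start with the section $1$ of $[1,0;0]$ on $S_n$ and transport it to $S_0$ as follows. If $G$ is a section of $[p,q;c]$ on $S_{k+1}$, put
$$\tilde G(x,y)=\frac{R_1^q\,G(y,-R_0/R_1)}{(\Pi_+\Pi_-)^c}, \tag{7}$$
where $(\alpha,\beta,\gamma)=(u_k,u_{k+1},u_{k+2})$.

For a blown-up point $(y_0,x_0')$ of $S_{k+1}$, the polynomial $R_0+x_0'R_1$ is divisible by $y-y_0$. Expanding $G$ at that point shows that the numerator of (7) is divisible by $(y-y_0)^c$. So $\tilde G$ is a nonzero polynomial. The numerator is a form of degree $q$ in $R_0,R_1$, so $\tilde G$ has multiplicity at least $q-c$ at the ten points of $S_k$. It is thus a section of $\Phi[p,q;c]$. The denominator is monic in $y$, so the coefficients remain in $\mathbb Z[t]$.

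At this step, $p,q=O(\lambda^{n-k})$, $\deg_tR\le7$, and $\log\|R\|_1=O(k+1)$. From $\deg_t\tilde G\le\deg_tG+7q$, all degrees occurring in (7) are $O(\lambda^{n-k})$.

If $P_1$ divides a nonzero $P$ in $\mathbb Z[x,y,t]$, multiplicativity of the Mahler measure gives
$$\|P_1\|_1\le2^{\deg_xP+\deg_yP+\deg_tP}\|P\|_1 .$$
Hence $\log\|\tilde G\|_1\le\log\|G\|_1+O((k+1)\lambda^{n-k})$. The sum of these errors over $k$ is $O(\lambda^n)$. ∎

### 7.4. The adelic divisor

Give $H_x,H_y,H_t$ their standard metrics, with the Fubini–Study metric at infinity. Let $d_v$ be the chordal distance on $\mathbb P^1$. Define
$$\rho_{i,v}^\pm=\max\{d_v(x,i\pm3),\,d_v(y,i\pm t)\},\qquad \|1_E\|_v=\min_{i,\pm}\rho^\pm_{i,v}.$$
Each $\rho^\pm_{i,v}$ defines a continuous metric on the corresponding exceptional divisor, and a model metric at finite places. Because the curves are disjoint, the ratio of their product to their minimum is continuous and positive. This ratio is $1$ at primes greater than $10$. So we have defined an adelic metric on $E$.

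By (5) and Lemma 7.2, there is an integer $m$ such that, for all large $n$, we can regard $G_n$ as a form of tridegree $(p_n,q_n,mc_n)$. We claim that pointwise
$$\|G_n\|_p\le\|1_E\|_p^{c_n},\qquad \|G_n\|_\infty\le4^{p_n+q_n}\|G_n\|_1\,\|1_E\|_\infty^{c_n}. \tag{8}$$

To prove this, fix a norm-one representative of $t$. Move one of the ten points of that fibre to $(0,0)$ by isometries of the two projective lines. The resulting form contains only monomials $x^jy^k$ with $j+k\ge c_n$, and each has pointwise norm at most $(\rho^\pm_{i,v})^{c_n}$. At a finite place the coefficients are integral. At infinity there are at most $2^{p_n+q_n}$ coefficients, each at most $2^{(p_n+q_n)/2}\|G_n\|_1$ by Cauchy's inequality. This proves (8).

The constant in (8) is at most $e^{Cc_n}$ for a fixed $C$. Multiply $\|1_E\|_\infty$ by $e^C$. Then $G_n$ gives a nonzero small section of
$$p_n\bar H_x+q_n\bar H_y+c_n(m\bar H_t-\bar E).$$
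For real $\theta$, put
$$\bar D_\theta=\theta\bar H_x+(5-\theta)\bar H_y+m\bar H_t-\bar E .$$
By (5) and Lemma 2.1(a), $\bar D_a$ is pseudo-effective. By §7.2 and (4), $\zeta(\bar D_a)=-\infty$. ∎

## 8. Proof of Theorem B(2)

We use an abelian surface whose nef cone detects the irrational number $a\in(1,2)$.

Let $\mathcal E/\mathbb Q$ be an elliptic curve and $Z=\mathcal E\times\mathcal E$. Give $\mathcal O([0])$ its canonical metric. Let $\bar\Theta_1,\bar\Theta_2,\bar\Theta_+$ be its pullbacks by the two projections and by addition. Set
$$\bar M_\theta=(2-\theta)\bar\Theta_1+(1-\theta)\bar\Theta_2+\bar\Theta_+ .$$
For $b\in\mathbb Z^2$, the degree of $M_\theta$ along $e\mapsto z+(b_1e,b_2e)$ is
$$Q_\theta(b)=(3-\theta)b_1^2+2b_1b_2+(2-\theta)b_2^2 .$$
Since $(3-a)(2-a)=1$, the form $Q_a$ is positive semidefinite of rank one. Positivity of the Néron–Tate pairing gives $h_{\bar M_a}\ge0$. So $\bar M_a$ is pseudo-effective by Lemma 2.1(b).

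On $X_3\times Z$, put $\bar L_\theta=\bar D_\theta+\bar M_\theta$. Then $\bar L_a$ is pseudo-effective, and $L_1,L_2$ are line bundles. Define
$$X_6=\mathbb P(L_1\oplus L_2),\qquad N=\mathcal O(1),$$
using the projective bundle of quotients.

**A pseudo-effective metric.** Both $N-L_1$ and $N-L_2$ have nonzero sections. Choose an adelic metric on $N$, and rescale it at finitely many places so that both sections are small. Since $\bar L_\theta$ is affine in $\theta$,
$$\bar N=\bar L_a+(2-a)(\bar N-\bar L_1)+(a-1)(\bar N-\bar L_2).$$
Hence $\bar N$ is pseudo-effective.

**Negative curves.** Fix $n\geq2$. Put $\varepsilon=-D_a\cdot C_n>0$ and $d=\ell_n-\ell_{n-1}>0$, so that
$$D_\theta\cdot C_n=-\varepsilon+(\theta-a)d .$$
Since $Q_a$ has rank one, we can choose $0\ne b\in2d\,\mathbb Z^2$ with $Q_a(b)/(b_1^2+b_2^2)<\varepsilon/d$. Then $k=(b_1^2+b_2^2)/d$ is an integer at least $2$. Choose a map $g:\mathcal E\to C_n\cong\mathbb P^1$ of degree $k$.

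For $z\in Z(\bar{\mathbb Q})$, let $\varphi_z(e)=(g(e),z+(b_1e,b_2e))$. For every $\theta$,
$$\deg\varphi_z^*L_\theta=-k\varepsilon+Q_a(b)+(\theta-a)(kd-b_1^2-b_2^2)=-k\varepsilon+Q_a(b)<0 .$$
So $\varphi_z^*L_1$ and $\varphi_z^*L_2$ have the same degree $-r$, where $r\ge1$ is an integer.

On the ruled surface $\mathbb P(\varphi_z^*L_1\oplus\varphi_z^*L_2)$, with fibre class $F$, the class $N+(r+\frac12)F$ is ample. Moreover
$$N\cdot\big(N+(r+\tfrac12)F\big)=-r+\tfrac12<0 .$$
Thus curves of negative $N$-degree are dense in this surface.

As $z$ varies, the curves $\varphi_z(\mathcal E)$ cover $C_n\times Z$, and the $C_n$ are dense in $X_3$. So curves of negative $N$-degree are dense in $X_6$. By (4), $\zeta(\bar N)=-\infty$. ∎

## 9. Proof of Theorem C

Work over $\bar{\mathbb Q}$. Let $C$ be a curve of genus two and $K=\bar{\mathbb Q}(C)$. View $C\times C$ as a model of $C_K$ through the second projection, with fibre class $F$. Heights and slopes on a finite cover of the base are divided by the degree of the cover.

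**An auxiliary bundle.** Put $P=\Delta-(\{c_0\}\times C)+mF$, where $\Delta$ is the diagonal. Then $P\cdot F=0$ and $P^2=-4$. On the generic fibre, $h^1(P)=1$. For large $m$, the Leray sequence therefore gives an extension
$$0\to\mathcal O(P)\to\mathcal U\to\mathcal O\to0$$
that is nonsplit on the generic fibre.

We claim that for each $\Lambda$ there are infinitely many $c\in C(\bar K)$ with $\mu_{\max}(\mathcal U_c)<-\Lambda$. Fix an ample $H$, and take an integer $s$ with $P\cdot H-4s<0$. The divisor $\omega=H+sP+MF$ is ample for all $M\ge M_0(s)$, and $P\cdot\omega=P\cdot H-4s$.

A line subsheaf of $\mathcal U$ either lies in $\mathcal O(P)$ or is isomorphic to $\mathcal O(-G)$ with $G$ effective. In the second case $G\cdot F\ge1$, since the extension is generically nonsplit, so its $\omega$-degree is at most $M_0-M$. Hence $\mathcal U$ is $\omega$-stable for large $M$.

By Mehta–Ramanathan [MR], its restriction to a general curve in a high multiple of $\omega$ is semistable. The normalized slope of this restriction is $(P\cdot H-4s)/(2H\cdot F)$. Letting $s$ grow proves the claim.

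**The example.** On $X_6$, choose an exact sequence of vector bundles $0\to N\to\mathcal V\to\mathcal Q\to0$, with $\mathcal V$ a direct sum of ample line bundles. On $X_6\times C\times C$, let $\mathcal W$ be the fibre product of $\mathcal V$ and $\mathcal Q\otimes\mathcal U$ over $\mathcal Q$. It fits into exact sequences
$$0\to\mathcal Q(P)\to\mathcal W\to\mathcal V\to0,\qquad 0\to N\to\mathcal W\to\mathcal Q\otimes\mathcal U\to0 .$$

Consider $\mathcal O(1)$ on $\mathbb P(\mathcal W)$, as a model over the last factor $C$. It is relatively nef by the first sequence. It is pseudo-effective by the second, since $N$ is pseudo-effective. It therefore defines a semipositive, pseudo-effective adelic line bundle over $K$ [B, §3].

Its essential minimum on the fibre above $(x,c)\in(X_6\times C)(\bar K)$ is $\mu_{\max}(\mathcal W_{x,c})$ [B, §9.5]. Maximal slopes add under tensor products in characteristic zero, so
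$$\mu_{\max}(\mathcal W_{x,c})\le\max\{h_N(x),\ \mu_{\max}(\mathcal Q_x)+\mu_{\max}(\mathcal U_c)\}.$$
Fix $\Lambda$. The negative curves of §8 give a Zariski dense set of $x$ with $h_N(x)<-\Lambda$. For each such $x$, the claim gives infinitely many $c$ for which the right side is less than $-\Lambda$. So points of height less than $-\Lambda$ are Zariski dense, and the essential minimum is $-\infty$. ∎
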